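\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,times,enumerate}
\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}

\newcommand{\tuple}[1]{\overline{#1}}
\newcommand{\sub}{\subseteq}
\newcommand{\MSM}{\mathsf{MSM}}
\newcommand{\MC}{\mathsf{MC}}
\newcommand{\LOGSPACE}{\mathbf{L}}
\newcommand{\NL}{\mathbf{NL}}
\newcommand{\PTIME}{\mathbf{P}}
\newcommand{\LOGCFL}{\mathbf{LOGCFL}}
\newcommand{\mA}{\mathfrak{A}}
\newcommand{\mB}{\mathfrak{B}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\crit}{\mathrm{cr}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Out}{\mathrm{out}}
\newcommand{\Mid}{\mathrm{mid}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title{A Trichotomy for Inclusion Atoms of Arbitrary Arity}
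\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every team has a largest subteam that satisfies a given formula of inclusion logic. Hannula and Hella classified the complexity of membership in this subteam for conjunctions, and for disjunctions, of unary inclusion atoms. They left open atoms of higher arity and formulae that use both connectives. We prove that the problem is first-order definable, $\NL$-complete or $\PTIME$-complete for every conjunction of inclusion atoms and quantifier-free first-order formulae, with no restriction on arity, overlap or repetition of variables. The complexity can be computed from the formula. The same trichotomy holds for all negation-free formulae in disjunctive normal form. It does not extend to all quantifier-free formulae unless $\LOGCFL$ equals $\NL$ or $\PTIME$: we give a formula in disjunctive normal form, with a single negated equality, whose problem is $\LOGCFL$-complete.
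\end{abstract}

\section{Introduction}

This article is about the data complexity of quantifier-free inclusion logic. The logic is due to Galliani \cite{galliani12} and belongs to the family that grew out of V\"a\"an\"anen's dependence logic \cite{vaananen07}. Its formulae are evaluated on teams, that is, on sets of assignments. The inclusion atom $\tuple x\sub\tuple y$ says that every value taken by $\tuple x$ in the team is also taken by $\tuple y$. On finite ordered models the logic captures polynomial time \cite{gallhella13}.

Every team has a largest subteam that satisfies a given formula $\phi$. Hannula and Hella \cite{HH} introduced the problem $\MSM(\phi)$ of deciding whether a given assignment lies in this subteam. If $\phi$ is a conjunction of inclusion atoms, the subteam is the unique subset repair of a database under a set of inclusion dependencies \cite{ChomickiM05}. Consistent query answering for such dependencies is known to be in polynomial time \cite{CateFK15}, and the question is what happens below that bound.

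The main theorem of \cite{HH} answers this for conjunctions of \emph{unary} atoms: $\MSM(\phi)$ is trivial, $\NL$-complete or $\PTIME$-complete, according to the shape of a graph formed by the atoms. Disjunctions of unary atoms are trivial or $\NL$-complete. The authors observe that variables may be replaced by pairwise disjoint tuples. They leave open the general atoms of higher arity, as well as formulae that combine conjunction and disjunction. We know of no later work on these questions. For dependence logic, related results on model checking appear in \cite{kontinenj13,DurandKRV15}, and disjunctions of two dependence atoms are classified in \cite{FKM}.

We show that $\MSM(\phi)$ is first-order definable, $\NL$-complete or $\PTIME$-complete whenever $\phi$ is
\begin{enumerate}[(i)]
\item a conjunction of arbitrary inclusion atoms and quantifier-free first-order formulae (Theorem \ref{thm:main}), or
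\item a negation-free formula in disjunctive normal form (Theorem \ref{thm:dnf}).
\end{enumerate}
In case (i) the complexity can be computed from $\phi$. The proof also gives a trichotomy for consistent query answering under arbitrary inclusion dependencies over any schema.

One would like the trichotomy to hold for every quantifier-free formula. We show that $\MSM$ is $\LOGCFL$-complete for
\begin{equation}\label{eq:counter}
(xy\sub xz\;\wedge\; yz\sub xz\;\wedge\; xzzz\sub uxyz)\;\vee\;(x\sub u\wedge\neg\, u=x)\;\vee\; u=x,
\end{equation}
and also for a negation-free variant that is not in disjunctive normal form (Theorem \ref{thm:logcfl}). So neither hypothesis in (ii) can be dropped, unless $\LOGCFL$ equals $\NL$ or $\PTIME$.

Our proof follows the plan that Lutz and Sabellek \cite{LS} used to obtain the same three complexities for ontology-mediated queries in the description logic $\mathcal{EL}$. Small witnesses give first-order definability, and witnesses of bounded pathwidth give membership in $\NL$, as in Dalmau's work \cite{Dalmau05}. In the remaining cases a Ramsey argument extracts a gadget for a reduction. Their theorem concerns least fixed points over unary and binary relations, where information flows in one direction. Here the fixed point is a greatest one, information flows in both directions, and one value may persist along an unbounded chain of witnesses. We deal with this by a greedy construction of witnesses, nested in an induction on the number of persistent values. The formula \eqref{eq:counter} exploits the known fact that context-free reachability drops from $\PTIME$-complete to $\LOGCFL$-complete on acyclic graphs (see \cite{KSS}).

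\section{Preliminaries}

Vocabularies are finite and relational, and models and teams are finite. Hardness refers to logarithmic-space many-one reductions.

\subsection{Inclusion Logic}

Quantifier-free formulae of inclusion logic are built with $\wedge$ and $\vee$ from first-order literals and inclusion atoms $\tuple x\sub\tuple y$. Here $\tuple x$ and $\tuple y$ are non-empty tuples of variables of equal length, which may share and repeat variables. A \emph{team} $X$ of a model $\mA$ is a set of assignments into $\mA$ with a common domain.

\begin{defi}
The relation $\mA\models_X\phi$ is given by the following clauses:
\begin{itemize}
\item a literal holds if every $s\in X$ satisfies it;
\item $\tuple x\sub\tuple y$ holds if for every $s\in X$ there is $s'\in X$ with $s(\tuple x)=s'(\tuple y)$;
\item $\phi\wedge\psi$ holds if both conjuncts hold;
\item $\phi\vee\psi$ holds if $X=Y\cup Z$ for some $Y,Z$ with $\mA\models_Y\phi$ and $\mA\models_Z\psi$.
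\end{itemize}
\end{defi}

A first-order formula holds in a team iff it holds for each of its assignments \cite{vaananen07}. Satisfaction depends only on the variables of the formula and is preserved under unions of teams \cite{galliani12}. Hence $X$ has a largest subteam $\nu(\mA,X,\phi)$ that satisfies $\phi$. We omit $\mA$ when it is clear. As noted in \cite{HH},
\begin{equation}\label{eq:or}
\nu(X,\phi\vee\psi)=\nu(X,\phi)\cup\nu(X,\psi).
\end{equation}

\subsection{Complexity and Decidability}

For $\ell\in\{1,2\}$, an \emph{$\ell$-ary rule system} has a finite linearly ordered set of \emph{items}. Some items are \emph{axioms} and one is the \emph{goal}. It also has a set of \emph{rules} $\gamma\leftarrow\gamma_1,\dots,\gamma_\ell$, whose premises $\gamma_i$ are distinct items smaller than the conclusion $\gamma$. An item is \emph{derivable} if it is an axiom or the conclusion of a rule with derivable premises. For $\ell=1$, derivability of the goal is reachability in sorted acyclic graphs, which is $\NL$-complete. For $\ell=2$ it is a form of the monotone circuit value problem, which is $\PTIME$-complete.

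The class $\LOGCFL$ consists of the problems reducible to a context-free language. It satisfies $\NL\sub\LOGCFL\sub\mathbf{NC}^2\sub\PTIME$. We use two further results.

\begin{thm}[\cite{Ruzzo80}]\label{thm:ruzzo}
A problem is in $\LOGCFL$ iff it is accepted by an alternating logarithmic-space machine that has an accepting computation tree of polynomial size on every positive instance.
\end{thm}

\begin{thm}[\cite{Courcelle90}]\label{thm:courcelle}
Given a monadic second-order sentence and a number $d$, it is decidable whether the sentence has a finite model of treewidth at most $d$.
\end{thm}

\section{Maximal Subteam Membership}

In this section we recall the problem and restate its conjunctive case in a combinatorial form. We then give two sufficient conditions for low complexity.

\begin{defi}[\cite{HH}]
For a fixed formula $\phi$, the problem $\MSM(\phi)$ has as input a model $\mA$, a team $X$ over the variables of $\phi$, and $s\in X$. It asks whether $s\in\nu(\mA,X,\phi)$.
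\end{defi}

The problem is always in $\PTIME$ \cite{HH}. First-order definability refers to $\mA$ expanded by $X$ as a relation.

\subsection{Tile Systems}

For an atom $\tuple x\sub\tuple y$, an assignment requests its value of $\tuple x$ and offers its value of $\tuple y$. The next definition keeps only this information.

\begin{defi}
A \emph{tile system} $\calS$ has finitely many \emph{ports}, which are relation symbols of positive arity, and finitely many \emph{tile types}. A tile type $R$ has an arity $r\ge1$ and two sets of atomic formulae, its \emph{requests} and \emph{offers}, formed from ports and the variables $x_1,\dots,x_r$.

A \emph{tile} is an expression $R(a_1,\dots,a_r)$ with pairwise distinct elements $a_i$. It requests and offers the \emph{facts} obtained by substituting $a_i$ for $x_i$. A set of tiles requests and offers what its members do. It is \emph{closed} if it offers every fact that it requests.
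\end{defi}

Every set $X$ of tiles has a largest closed subset $\nu(X)$. The problem $\MSM(\calS)$ asks, given a finite $X$ and $t\in X$, whether $t\in\nu(X)$. We view $X$ as a structure with one relation for each tile type. Repeatedly deleting tiles with an unanswered request solves the problem in polynomial time.

\begin{lem}\label{lem:translate}
Let $\phi=\alpha\wedge\bigwedge_i\tuple x_i\sub\tuple y_i$, where $\alpha$ is quantifier-free and first-order. One can compute a tile system $\calS$ such that $\MSM(\calS)$ reduces to $\MSM(\phi)$, and such that $\MSM(\phi)$ is first-order definable, or in $\NL$, whenever $\MSM(\calS)$ is.
\end{lem}

\begin{proof}
The \emph{atomic type} of a tuple specifies all equalities and relations among its entries. Take a port $p_{i,\sigma}$ for each $i$ and each atomic type $\sigma$ of tuples of length $|\tuple x_i|$. Take a tile type $R_\tau$ for each atomic type $\tau$ of the variables of $\phi$ that implies $\alpha$, with one argument for each equality class of $\tau$. For every $i$, it requests $p_{i,\sigma}(\tuple x_i)$ and offers $p_{i,\sigma'}(\tuple y_i)$, where $\sigma$ and $\sigma'$ are the types that $\tau$ gives to these tuples.

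In a given model, each assignment that satisfies $\alpha$ is thereby a tile. A team of such assignments satisfies $\phi$ iff it is closed as a set of tiles. This translation is first-order, so the upper bounds transfer.

For the reduction, fix a finite model $\mB$ with the following property: for each $\tau$, every realization of the restriction of $\tau$ to a (possibly empty) set of variables extends to a realization of $\tau$. Such a model exists, since almost all finite models satisfy any given finite set of extension axioms \cite{Fagin76}. Given a set $X$ of tiles, let $\mA$ consist of the pairs $(a,b)$ with $a$ an element of $X$ and $b$ in $\mB$. Relations are read from the second coordinates. Pair every tile of $X$ of type $R_\tau$, seen as an assignment, with every realization of $\tau$ in $\mB$. The resulting assignment has type $\tau$ and determines its tile. These assignments form the team.

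A subteam that satisfies $\phi$ projects to a closed subset of $X$, because equal tuples have equal types. Conversely, the assignments over a closed subset of $X$ satisfy $\phi$, by the choice of $\mB$. So $t\in\nu(X)$ iff any one assignment over $t$ is in the maximal subteam.
\end{proof}

Suppose that the tiles of some type request a fact that no tile can offer. They then lie in no closed set, and we may delete the type. Repeating this, we assume from now on that \emph{every fact requested by a tile is offered by some tile}. If no type remains, the problem is trivial. Otherwise let $n$ be the largest arity of a tile type. By our assumption, the set of all tiles over any set of at least $n$ elements is closed.

\subsection{Covers}

A \emph{homomorphism} between sets of tiles is a map on elements that sends each tile of the first set to a tile of the second. In particular, it is injective on each tile. The image of a closed set is closed. A \emph{cover} of $(X,t)$ is a finite closed set $S$ with a homomorphism into $X$ whose image contains $t$. Thus $t\in\nu(X)$ iff $(X,t)$ has a cover.

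A \emph{path decomposition} of $S$ is a sequence of sets, called \emph{bags}, such that the elements of each tile lie in a common bag and the bags containing any given element are consecutive. Let $\mu_1(S)$ be the number of tiles in $S$. Let $\mu_2(S)$ be the least $K$ such that $S$ has a path decomposition with bags of size at most $K$.

\begin{defi}
A tile system has \emph{small covers} if there is $K$ such that, for every finite closed $X$ and every $t\in X$, the pair $(X,t)$ has a cover $S$ with $\mu_1(S)\le K$. It has \emph{thin covers} if the same holds for $\mu_2$.
\end{defi}

Since $\mu_2\le n\mu_1$, small covers are thin.

\begin{lem}\label{lem:easy}
If $\calS$ has small covers, then $\MSM(\calS)$ is first-order definable. If $\calS$ has thin covers, then $\MSM(\calS)$ is in $\NL$.
\end{lem}

\begin{proof}
In the first case, $t\in\nu(X)$ iff $t$ lies in a closed subset of $X$ with at most $K$ tiles. This is a first-order condition.

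In the second case, a machine guesses a cover along a path decomposition. It stores the images in $X$ of the at most $K$ elements of the current bag. For each fact over these elements it records whether the fact has been requested and whether it has been offered. It may introduce an element, add a tile over the bag whose image is in $X$, or drop an element together with the facts that contain it. Dropping is allowed only if each of these facts that was requested was also offered. The machine accepts when the bag is empty and a tile with image $t$ has been added. It uses logarithmic space, and it accepts iff there is a cover with $\mu_2\le K$.
\end{proof}

\section{Complexity of Maximal Subteam Membership}

Sections \ref{sect:conj}--\ref{sect:upper} prove the trichotomy for conjunctions. Section \ref{sect:disj} treats disjunctions, and Section \ref{sect:cqa} applies the result to databases.

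\subsection{Conjunctions}\label{sect:conj}

Our main result is the following.

\begin{thm}\label{thm:main}
Let $\phi$ be a conjunction of inclusion atoms and quantifier-free first-order formulae. Then $\MSM(\phi)$ is first-order definable, $\NL$-complete or $\PTIME$-complete. There is an algorithm that, given $\phi$, returns one of these three statements that is true of it.
\end{thm}

By Lemma \ref{lem:translate}, it follows from the corresponding result for tile systems.

\begin{thm}\label{thm:tiles}
For every tile system $\calS$, the problem $\MSM(\calS)$ is
\begin{enumerate}[(a)]
\item first-order definable if $\calS$ has small covers,
\item $\NL$-complete if $\calS$ has thin covers but not small covers,
\item $\PTIME$-complete otherwise.
\end{enumerate}
There is an algorithm that, given $\calS$, returns one of the three complexity statements that is true of it.
\end{thm}

We will arrange the tiles needed by a given tile in a tree. A deep or heavily branching tree gives a reduction, and any other tree gives a good cover. The formula $xz\sub yz\wedge w\sub z$ shows why the nodes cannot simply be single tiles. The first atom creates unbounded chains of witnesses with the same value of $z$, and every member of such a chain answers the same request of the second atom. So no particular member is needed for that request. We therefore put a whole finite chain into one node, and we construct it recursively, treating the persistent value as a constant.

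\begin{defi}
A \emph{context} of length $j\le n$ is a sequence $\Gamma=(C_1,\dots,C_j)$ of pairwise disjoint sets of at most $n$ elements each. The elements of $C=C_1\cup\dots\cup C_j$ are \emph{constants}. For a fact $f$, let $[f]$ be the set of its non-constant elements. The fact is \emph{relevant} if $[f]\neq\emptyset$ and $f$ contains an element of every $C_i$. A set of tiles is \emph{$\Gamma$-closed} if it offers every relevant fact that it requests.
\end{defi}

For $j=0$, being $\Gamma$-closed means being closed. For $j=n$, a relevant fact has more than $n$ elements, so every set is $\Gamma$-closed.

Fix a context. Consider a rooted tree, possibly infinite, in which each node $v$ has a finite set $B_v$ of tiles, its \emph{body}, and a set $F_v$ of non-constants, its \emph{face}. Let $N_v$ be the set of non-constant elements of $B_v$ outside $F_v$. Our first requirement is:
\begin{itemize}
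\item[(T1)] The sets $N_v$ are pairwise disjoint, and the root has an empty face. The children of $v$ have pairwise distinct faces. Each of these is a non-empty subset of $N_v$ contained in a single tile of $B_v$.
\end{itemize}
So the tree is finitely branching, and the elements of $N_v$ occur only in the bodies of $v$ and its children.

The \emph{elders} of a non-root node $w$ are its parent and those siblings whose faces properly contain $F_w$. Among the relevant facts $f$ with $[f]=F_w$, let $G_w$ consist of those offered by the body of an elder. Let $D_w$ consist of those that are requested by the body of an elder and are not in $G_w$. Thus $G_w$ is given to $w$, and $D_w$ is demanded of it.

A relevant fact $f$ \emph{belongs to} $w$ if $[f]=F_w$, or if $[f]$ meets both $F_w$ and $N_w$. A set $Z\sub B_w$ is \emph{stable} if every fact that it requests and that belongs to $w$ is offered by $Z$ or lies in $G_w$. The remaining requirements are:
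\begin{itemize}
\item[(T2)] For every non-root $w$, the set $D_w$ is non-empty. The body $B_w$ is stable and offers all of $D_w$, and no proper subset of it has both properties.
\item[(T3)] If $v$ is not a leaf, then every relevant fact $f$ with $[f]\sub N_v$ that is requested by some body is offered by some body.
\end{itemize}

\begin{defi}
An \emph{expansion tree} is a tree that satisfies (T1)--(T3). It is \emph{complete} if the conclusion of (T3) holds for the leaves as well.
\end{defi}

Cutting an expansion tree off at any depth gives a finite expansion tree. Call a fact $f$ \emph{idle} if it is irrelevant or if $[f]\sub N_v$ for a leaf $v$. A fact that belongs to a node is never idle.

For a non-root $w$, consider the relevant facts $f$ with $[f]\sub F_w$. Let $O_w$ consist of those offered by $B_w$, and $I_w$ of those offered by a body outside the subtree of $w$. Then $G_w=\{f\in I_w\mid [f]=F_w\}$. Fix an enumeration $\tuple a_w$ of $F_w$. The \emph{profile} of $w$ is $(|F_w|,I_w,O_w,D_w)$, with $\tuple a_w$ replaced by a standard tuple of variables. The number of profiles over a context has a bound computable from $\calS$.

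\begin{lem}\label{lem:basic}
The following hold in every expansion tree.
\begin{enumerate}[(a)]
\item If a fact belongs to $w$ and is offered by the body of another node, then it lies in $G_w$.
\item If a body requests a fact that is not idle, then some body offers it. In a complete tree this holds for all relevant facts.
\item A relevant fact that is requested in the subtree of $w$ and offered outside it lies in $I_w$. One that is requested outside and offered inside lies in $O_w$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Apart from $w$, only its elders have bodies that contain all of $F_w$. No other body meets both $F_w$ and $N_w$.

(b) Let $B_v$ request a relevant fact $f$. If $[f]\sub N_v$, use (T3) at $v$. If $[f]\sub F_v$, use (T3) at the parent of $v$. Otherwise $f$ belongs to $v$ and is not in $G_v$, so $B_v$ offers it.

(c) The only non-constants shared by the two sides are those of $F_w$. Inside the subtree they occur only in $B_w$.
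\end{proof}

For a set $W$ of nodes and $\ell\in\{1,2\}$, let $\rk_\ell(W)$ be the supremum of the heights of the complete $\ell$-ary trees that embed into $W$. An embedding must preserve both the ancestor relation and its complement, and a single node has height $0$. For a whole tree, $\rk_1$ is its height and $\rk_2$ is its Strahler number.

\subsection{Lower Bounds}\label{sect:lower}

We first describe how the loss of a tile propagates towards the root. Let $w$ be a non-root node and $y\in B_w$. Unions of stable sets are stable, so $B_w\setminus\{y\}$ has a largest stable subset. By (T2), this subset fails to offer some fact of $D_w$. Fix such a fact and call it $\crit_w(y)$. Then
\begin{equation}\label{eq:crit}
\text{no stable subset of $B_w$ that omits $y$ offers $\crit_w(y)$.}
\end{equation}

For each $f\in D_w$, fix an elder $p$ of $w$ and a tile $y\in B_p$ that requests $f$. If $p$ is not the root, we step from $(w,f)$ to $(p,\crit_p(y))$. Iterating gives the \emph{trail} of $(w,f)$. Each step goes to the parent or to a sibling with a larger face. Hence the trail visits each non-root proper ancestor $v$ of $w$ exactly once, in a pair that we denote by $(v,\pi_{v,w}(f))$. This defines maps $\pi_{v,w}\colon D_w\to D_v$ with $\pi_{u,w}=\pi_{u,v}\circ\pi_{v,w}$.

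For nodes with the same profile, we identify the sets $D_w$ through the enumerations $\tuple a_w$.

\begin{lem}\label{lem:ramsey}
One can compute from $\calS$ a number $k$ with the following property. Every expansion tree with $\rk_\ell\ge k$, over any context, has non-root nodes $u,m,w_1,\dots,w_\ell$ with the same profile, and a fact $f\in D_u$, such that
\begin{enumerate}[(a)]
\item $m$ is a proper descendant of $u$, each $w_i$ is a proper descendant of $m$, and if $\ell=2$, then the parents of $w_1$ and $w_2$ are incomparable;
\item $\pi_{u,m}(f)=f$ and $\pi_{m,w_i}(f)=f$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\rk_\ell(W_1\cup W_2)\ge a+b+1$, then $\rk_\ell(W_1)\ge a$ or $\rk_\ell(W_2)\ge b$. To see this, use induction on $a+b$. Suppose that the root of the embedded tree is in $W_1$ and that $a>0$. Either one of the $\ell$ subtrees below it shows that $\rk_\ell(W_2)\ge b$, or each of them meets $W_1$ in a set of rank at least $a-1$, and then $\rk_\ell(W_1)\ge a$. Consequently, if a set of rank at least $r(a+1)$ is split into $r$ classes, then some class has rank at least $a$.

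Colour each pair $(v,w)$, where $v$ is a non-root proper ancestor of $w$, by the two profiles and the map $\pi_{v,w}$. Let $r$ bound the number of colours. Put $k_0=2$, $k_{i+1}=r(k_i+1)+1$ and $k=k_{r+1}+1$.

The non-root nodes form a set of rank at least $k_{r+1}$. Given a set of rank at least $k_{i+1}$, select the root $v$ of an embedded tree of that height. Then pass to a subset of rank at least $k_i$, consisting of proper descendants $w$ of $v$, on which the colour of $(v,w)$ is constant. After $r+1$ rounds a set $W$ of rank at least $2$ remains, and two of the selected nodes have received the same colour. Call the upper one $u$ and the lower one $m$.

If $\ell=1$, take any $w_1\in W$. If $\ell=2$, take $w_1,w_2\in W$ properly below two incomparable nodes of $W$. Then (a) holds, and the pairs $(u,m)$, $(u,w_i)$ and $(m,w_i)$ all have the same colour. So the profiles agree, and the common map $\pi$ satisfies $\pi\circ\pi=\pi$. Any $f$ in its image satisfies (b).
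\end{proof}

From now on $k$ is the number given by this lemma.

\begin{lem}\label{lem:hard}
If some expansion tree has $\rk_1\ge k$, then $\MSM(\calS)$ is $\NL$-hard. If some expansion tree has $\rk_2\ge k$, then $\MSM(\calS)$ is $\PTIME$-hard.
\end{lem}

\begin{proof}
We may assume that the tree is finite. Take $u,m,w_1,\dots,w_\ell$ and $f$ from Lemma \ref{lem:ramsey}; below, (a) and (b) refer to that lemma. Define three fixed sets of tiles:
\begin{itemize}
\item the \emph{top piece} is the union of the bodies outside the subtree of $u$;
\item the \emph{axiom piece} is the union of the bodies in the subtree of $u$;
\item the \emph{rule piece} is the union of the bodies that are in the subtree of $u$ but not in the subtree of any $w_i$.
\end{itemize}

\noindent\textbf{The reduction.}
Given an $\ell$-ary rule system, take a fresh tuple $\tuple a_\gamma$ of length $|F_u|$ for each item $\gamma$. If $g$ is a fact with $[g]\sub F_u$, write $g^\gamma$ for the result of renaming $\tuple a_u$ to $\tuple a_\gamma$. The set $X$ contains
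\begin{itemize}
\item a copy of the top piece, with $\tuple a_u$ renamed to the tuple of the goal;
\item for each axiom $\gamma$, a copy of the axiom piece, with $\tuple a_u$ renamed to $\tuple a_\gamma$;
\item for each rule $\gamma\leftarrow\gamma_1,\dots,\gamma_\ell$, a copy of the rule piece, with $\tuple a_u$ renamed to $\tuple a_\gamma$ and each $\tuple a_{w_i}$ to $\tuple a_{\gamma_i}$.
\end{itemize}
Constants are kept. All other elements are replaced by fresh ones, which are \emph{private} to the copy. In addition, for each copy $g$ of an idle fact requested in a piece, $X$ contains a \emph{filler}: the set of all tiles over the elements of $g$ and $n$ further fresh elements. A filler is closed and offers $g$.

No filler offers a copy of a non-idle fact. Indeed, if $g$ is irrelevant, then so is every fact over its elements. Otherwise the non-constants of $g$ come from $N_v$ for a leaf $v$. They are then private, so a relevant fact over the elements of $g$ can only be the copy of an idle fact.

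Since $f\in D_u$, some tile of the top piece requests $f$. Let $t$ be its copy. The pair $(X,t)$ is computable in logarithmic space. We show that the goal is derivable iff $t\in\nu(X)$.

\medskip\noindent\textbf{The goal is derivable.}
Take the top copy, the copies for the axioms and rules of one derivation, and all fillers. For each item $\gamma$ of the derivation, these tiles offer $g^\gamma$ for all $g\in O_u\cup I_u$. The facts from $O_u$ come from the axiom or rule that yields $\gamma$. Those from $I_u$ come from the top copy or from a rule with premise $\gamma$. Here we use the equality of profiles, and that by (a) the parent and the siblings of $w_i$ contribute to the rule piece. By Lemma \ref{lem:basic}(b) and (c), every non-idle request is answered. The fillers answer the idle ones. So the chosen set is closed, and it contains $t$.

\medskip\noindent\textbf{The goal is not derivable.}
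Let $Y=\nu(X)$. We prove by induction along the order of the items that $Y$ does not offer $f^\gamma$ if $\gamma$ is not derivable. For the goal this gives $t\notin Y$.

Fix a non-derivable $\gamma$. Let $\rho$ be a rule with conclusion $\gamma$, and let $\gamma_i$ be a non-derivable premise of it. For a node $p$ that contributes to the rule piece, let $Z_p^\rho$ be the set of tiles of $B_p$ whose copy for $\rho$ lies in $Y$. By (b), the trail of $(w_i,f)$ begins with
\[
(w_i,f)=(p_0,f_0),\ (p_1,f_1),\ \dots,\ (p_s,f_s)=(u,f).
\]
Here $f_e=\crit_{p_e}(y_e)$ for a tile $y_e\in B_{p_e}$ that requests $f_{e-1}$. The trail passes through $(m,f)$, so its last tile $y^*=y_s$ depends neither on $i$ nor on $\rho$.

Let $p=p_e$ with $0<e<s$. The parent of $p$ lies on the path from $u$ to the parent of $w_i$. By (a), it can be the parent of $w_{i'}$ only if $i'=i$, and in that case $F_p\supsetneq F_{w_i}$. It follows that $p$ contributes to the rule piece and that $F_p\not\sub F_{w_1}\cup\dots\cup F_{w_\ell}$. By (a) again, $p$ and its parent are not both parents of nodes $w_{i'}$. So one of $F_p$ and $N_p$ is disjoint from all $F_{w_{i'}}$. Both are disjoint from $F_u$.

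Hence the copy of every fact that belongs to $p$ has a private element, and it can be offered only within the copy for $\rho$. Since $Y$ is closed, Lemma \ref{lem:basic}(a) shows that $Z_p^\rho$ is stable. As $f_e\notin G_p$, it also shows that $Y$ offers the copy of $f_e$ only if $Z_p^\rho$ offers $f_e$. By \eqref{eq:crit}, if the copy of $y_e$ is not in $Y$, then $Y$ does not offer the copy of $f_e$, and so the copy of $y_{e+1}$ is not in $Y$.

By the induction hypothesis $Y$ does not offer $f^{\gamma_i}$, so the copy of $y_1$ is not in $Y$. Following the trail, we obtain $y^*\notin Z_u^\rho$.

Now let $Z$ be the union of the sets $Z_u^\rho$ over all rules $\rho$ with conclusion $\gamma$. It omits $y^*$. Suppose that $g$ is relevant, $[g]=F_u$, and $Y$ offers $g^\gamma$. As $\gamma$ is not an axiom, there are two possibilities. If the offer comes from a rule with conclusion $\gamma$, then $Z$ offers $g$. If it comes from the top copy or from a rule with premise $\gamma$, then $g\in G_u$, by the equality of profiles.

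All other facts that belong to $u$ meet $N_u$, and the copies of $N_u$ are private by (a). Therefore $Z$ is stable. By \eqref{eq:crit}, it does not offer $\crit_u(y^*)=f$. Since also $f\notin G_u$, the set $Y$ does not offer $f^\gamma$.
\end{proof}

\subsection{Upper Bounds}\label{sect:upper}

We now build covers in the absence of trees of large rank.

\begin{lem}\label{lem:cover}
One can compute from $\calS$ a number $K$ with the following property for $\ell\in\{1,2\}$. Suppose that every finite expansion tree, over any context, whose bodies satisfy $\mu_\ell\le K$ has $\rk_\ell<k$. Then for every finite closed $X$ and $t\in X$, the pair $(X,t)$ has a cover with $\mu_\ell\le K$.
\end{lem}

\begin{proof}
Let $M\ge1$ bound the number of facts over $n^2$ elements. Put $K_n=n$, and for $j<n$ put
\[
L_j=MK_{j+1}+n^2,\qquad K_j=\max\{L_j(2^nL_j)^k,\ k(L_j+n^2+4n)\}.
\]
Let $K=K_0$, so that $L_j\le K$ for all $j<n$. Fix a finite closed $X$. We prove the following claim by downward induction on $j$. The case $j=0$ gives the lemma.

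\medskip\noindent\emph{Claim.} Let $\Gamma$ be a context of length $j$ and let $t$ be a tile. Let $h$ map the constants and the elements of $t$ to elements of $X$, with $h(t)\in X$. Then there is a finite $\Gamma$-closed set $S\ni t$ with $\mu_\ell(S)\le K_j$ such that $h$ extends to a homomorphism from $S$ to $X$.

\medskip
For $j=n$, take $S=\{t\}$. Now let $j<n$.

\medskip\noindent\textbf{Building a tree.}
We construct a complete expansion tree level by level, and extend $h$ along the way. The root has body $\{t\}$. Suppose that $B_v$ has been defined. Go through the non-empty sets $F\sub N_v$ in order of non-increasing size. The elders of a prospective child $w$ with face $F$ are already known, and hence so are $G_w$ and $D_w$. If $D_w=\emptyset$, we create no child. Otherwise $F$ lies in a tile of $B_v$, either directly or because it lies in the face of an earlier child. We then create $w$ and choose its body as follows.

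Call a relevant fact $g$ with $[g]=F$ \emph{available} if $h$ is injective on its elements and $X$ offers $h(g)$. For each available $g$, take a tile of $X$ that offers $h(g)$. Rename $h(a)$ back to $a$ for the elements $a$ of $g$, and rename its other elements to fresh ones. This gives a tile $t_g$ that offers $g$, together with an extension of $h$ that maps it into $X$. Apply the induction hypothesis to $t_g$ and the context $(C_1,\dots,C_j,F)$, obtaining a set $S_g$. We may assume that the elements of $S_g$ outside $C\cup F$ occur nowhere else. Let $U$ be the union of the sets $S_g$. They overlap only in $C\cup F$, so $\mu_\ell(U)\le L_j$.

Since $X$ is closed, a relevant fact $g$ with $[g]=F$ is available whenever it is requested by a tile that $h$ maps into $X$. So $U$ offers all of $D_w$, and it offers every such fact that it requests itself. A relevant fact that has an element in $F$ and an element outside $C\cup F$ is also relevant in the longer context. If some $S_g$ requests it, then $S_g$ offers it. Thus $U$, taken as a body for $w$, is stable and offers $D_w$. Let $B_w$ be a minimal subset of $U$ with these two properties.

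The resulting tree satisfies (T1) and (T2). To check (T3) at an arbitrary node $v$, let $g$ be a relevant requested fact with $[g]=F\sub N_v$. If it is requested by $B_v$ or by a child with a larger face, then it was already offered when $F$ was considered, or it was put into $D_w$. Otherwise it is requested by the child with face $F$, and stability applies. So the tree is complete, and by Lemma \ref{lem:basic}(b) the union of its bodies is $\Gamma$-closed. Applying the hypothesis of the lemma to its finite truncations gives $\rk_\ell<k$.

\medskip\noindent\textbf{The case $\ell=1$.}
The tree has height less than $k$, and each node has at most $2^nL_j$ children. The union of the bodies has at most $K_j$ tiles and serves as $S$.

\medskip\noindent\textbf{The case $\ell=2$.}
The tree may be infinite, so we fold it. Let the rank of a node be $\rk_2$ of its subtree. Ranks do not increase downwards, and each node has at most one child of its own rank. So the tree splits into maximal downward paths of constant rank, which we call \emph{strands}.

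On each infinite strand choose a node $v$, other than its top, and a node $v'$ properly below $v$, such that $v$ and $v'$ have the same profile and $h(\tuple a_v)=h(\tuple a_{v'})$. This is possible because $X$ is finite. Delete the subtrees of all the nodes $v'$. Every infinite branch contains an infinite strand, so by K\"onig's lemma the remaining tree is finite.

For each formerly infinite strand whose top remains, rename $\tuple a_{v'}$ to $\tuple a_v$. All the faces involved are pairwise disjoint, because their nodes have different parents. Let $S$ be the union of the remaining bodies after these renamings. It contains $t$. The renamings do not change images under $h$, so they are injective on tiles, and $h$ is a homomorphism from $S$ to $X$.

The set $S$ is $\Gamma$-closed. Indeed, suppose that a relevant request of a remaining body was answered by a deleted body. By Lemma \ref{lem:basic}(c), it lies in $O_{v'}$ for some $v'$ whose parent remains. After the renaming it lies in $O_v$, and $B_v$ offers it.

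It remains to bound $\mu_2(S)$. We decompose the remaining bodies before the renaming, treating the subtree below the top of each strand by induction on its rank. Let $v_0,\dots,v_s$ be the remaining nodes of the strand. Concatenate path decompositions of their bodies with bags of size at most $L_j$. To the bags for $B_{v_e}$ add $C\cup F_{v_e}$, and also $F_{v_{e+1}}$ if $e<s$. If the strand was infinite, add its sets $F_v$ and $F_{v'}$ to all bags.

A child $w$ of $v_e$ off the strand has smaller rank, and by (T1) some bag for $B_{v_e}$ contains $F_w$. Duplicate this bag. Between the two copies insert the decomposition for the subtree of $w$, with the duplicated bag added to each of its bags. Each rank contributes at most $L_j+n^2+4n$ elements to a bag, so all bags have size at most $K_j$. Finally, any two elements that are to be identified share a bag. Hence the renaming turns this into a path decomposition of $S$.
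\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tiles}]
The upper bounds in (a) and (b) come from Lemma \ref{lem:easy}. If $\calS$ lacks small covers, then by Lemma \ref{lem:cover} some expansion tree has $\rk_1\ge k$, and Lemma \ref{lem:hard} gives $\NL$-hardness. In the same way, the lack of thin covers gives $\PTIME$-hardness.

For the algorithm, encode a finite expansion tree as a structure whose points are its elements, its nodes, and the occurrences of tiles in bodies. Relations describe the context, the child relation, the faces, the bodies, and the type and arguments of each occurrence. One can compute a monadic second-order sentence $\chi_\ell$ saying that a structure encodes an expansion tree with $\rk_\ell\ge k$. Here facts are tuples of bounded length, and set quantifiers express the tree order and the minimality in (T2).

If all bodies satisfy $\mu_\ell\le K$, then the encoding has treewidth at most $d=nK+n^2+n+3$. To see this, take a path decomposition of each body, and add the constants, the face, the node and its parent to every bag. Attach one further bag for each tile occurrence. Attach the decomposition of each child to a bag that contains its face.

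By Theorem \ref{thm:courcelle} we can decide whether $\chi_\ell$ has a finite model of treewidth at most $d$. If it has, Lemma \ref{lem:hard} applies. If not, Lemmata \ref{lem:cover} and \ref{lem:easy} apply. So we answer ``$\PTIME$-complete'' if the test succeeds for $\ell=2$, ``$\NL$-complete'' if it succeeds only for $\ell=1$, and ``first-order definable'' otherwise.
\end{proof}

\subsection{Disjunctions}\label{sect:disj}

By \eqref{eq:or}, upper bounds pass from the disjuncts to their disjunction. For conjunctions without negation, the lower bounds pass as well, once redundant disjuncts have been removed.

\begin{thm}\label{thm:dnf}
Let $\phi=\psi_1\vee\dots\vee\psi_r$, where each $\psi_i$ is a conjunction of inclusion atoms, equalities and relational atoms. Then $\MSM(\phi)$ is first-order definable, $\NL$-complete or $\PTIME$-complete.
\end{thm}

\begin{proof}
By adding equalities $z=z$, we may assume that all $\psi_i$ have the same variables. Delete disjuncts one at a time, as long as this changes $\nu(\mA,X,\phi)$ for no input. Afterwards there are, for each $i$, a model $\mB_i$, a team $Y_i$ and an assignment $t_i$ that lies in $\nu(Y_i,\psi_i)$ but in no $\nu(Y_i,\psi_j)$ with $j\neq i$.

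Given $(\mA,X,s)$, consider the direct product $\mA\times\mB_i$, the team $X\times Y_i$ of all componentwise pairs of assignments, and its member $s\times t_i$. Each $\psi_j$ is preserved under products of teams and under the two projections. Hence
\[
s\times t_i\in\nu(X\times Y_i,\psi_j)\iff s\in\nu(X,\psi_j)\text{ and }t_i\in\nu(Y_i,\psi_j).
\]
By \eqref{eq:or}, it follows that $s\times t_i\in\nu(X\times Y_i,\phi)$ iff $s\in\nu(X,\psi_i)$. So every $\MSM(\psi_i)$ reduces to $\MSM(\phi)$, and $\MSM(\phi)$ is the union of these problems. By Theorem \ref{thm:main}, it has the highest of their complexities.
\end{proof}

In general, an easy disjunct can absorb the hard instances of another. Let $\varepsilon$ be either $\neg\,u=x$ or $Eux$, where $E$ is a binary relation symbol. Put
\begin{align*}
\psi&:=xy\sub xz\;\wedge\;yz\sub xz\;\wedge\;xzzz\sub uxyz,\\
\phi_\varepsilon&:=(\psi\wedge(u=x\vee\varepsilon))\;\vee\;(x\sub u\wedge\varepsilon)\;\vee\;u=x.
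\end{align*}
For the first choice, $u=x\vee\varepsilon$ is valid, so $\phi_\varepsilon$ is equivalent to \eqref{eq:counter}. For the second, $\phi_\varepsilon$ is negation-free. The formula $\psi$ splits an interval $(x,z)$ at $y$ and records it as an edge of a graph. The second disjunct accepts when a cycle of this graph can be reached. Otherwise the intervals must shrink.

\begin{thm}\label{thm:logcfl}
For both choices of $\varepsilon$, the problem $\MSM(\phi_\varepsilon)$ is $\LOGCFL$-complete.
\end{thm}

\begin{proof}
We write assignments as values of $(u,x,y,z)$.

\medskip\noindent\textbf{Hardness.}
Fix a grammar in Chomsky normal form, and let $c_1\cdots c_m$ be a non-empty input word. A \emph{span} is a triple $\kappa=(P,i,j)$, where $P$ is a nonterminal and $0\le i<j\le m$. It is \emph{true} if $P$ derives $c_{i+1}\cdots c_j$. A \emph{split} $\rho$ consists of spans $\kappa=(P,i,j)$, $\kappa_1=(Q,i,e)$ and $\kappa_2=(Q',e,j)$ such that $P\to QQ'$ is a production. Let $\kappa_0$ be the span of the start symbol and the whole word.

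Take elements $\In_\kappa$, $\Out_\kappa$ and $\Mid_\rho$ for all spans and splits, and two more elements $\bot$ and $\top$. In the notation above, order the first three kinds lexicographically by the keys $(i,2,-j)$, $(j,0,-i)$ and $(e,1,0)$, respectively, breaking ties in any fixed way. Make $\bot$ least and $\top$ greatest. Then $\In_\kappa<\Out_\kappa$ for every span, and every split satisfies
\[
\In_\kappa<\In_{\kappa_1}<\Out_{\kappa_1}<\Mid_\rho<\In_{\kappa_2}<\Out_{\kappa_2}<\Out_\kappa .
\]
Interpret $E$ as $<$. The team $X$ contains $s=(\bot,\In_{\kappa_0},\Out_{\kappa_0},\top)$ and all $(a,c,c,c)$ with $a\le c$. It also contains $(a,a,b,c)$ for each of the following triples $(a,b,c)$:
\begin{itemize}
\item $(\Out_{\kappa_0},\top,\top)$;
\item $(\In_\kappa,\Out_\kappa,\Out_\kappa)$, whenever $\kappa=(P,i-1,i)$ and $P\to c_i$ is a production;
\item $(\In_\kappa,\Mid_\rho,\Out_\kappa)$, for each split $\rho=(\kappa,\kappa_1,\kappa_2)$;
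\item $(p,\In_\lambda,q)$, $(\In_\lambda,\Out_\lambda,q)$, $(p,\In_\lambda,\In_\lambda)$ and $(\Out_\lambda,q,q)$, for each such split and each $(p,\lambda,q)\in\{(\In_\kappa,\kappa_1,\Mid_\rho),(\Mid_\rho,\kappa_2,\Out_\kappa)\}$.
\end{itemize}
Every assignment satisfies $u=x\vee\varepsilon$. Those that satisfy $\varepsilon$ have $u<x$, so $\nu(X,x\sub u\wedge\varepsilon)=\emptyset$. Also $s(u)\ne s(x)$. Thus $s\in\nu(X,\phi_\varepsilon)$ iff $s\in\nu(X,\psi)$.

If $\kappa_0$ is true, take $s$, all $(a,c,c,c)$ with $a\le c$, the assignment for the first triple, and those for the triples that come from one derivation tree. This subteam satisfies $\psi$.

Conversely, let $Y\ni s$ be a subteam that satisfies $\psi$. Call a pair \emph{present} if it is a value of $xz$ in $Y$. We show by induction on its length that $\kappa$ is true if $(\In_\kappa,\Out_\kappa)$ is present. The pair comes from a triple of the second kind, in which case we are done, or from a split. In the latter case both pairs $(p,q)$ of that split are present. The only triple with ends $(p,q)$ is $(p,\In_\lambda,q)$, so $(\In_\lambda,q)$ is present. The only triple with these ends is $(\In_\lambda,\Out_\lambda,q)$, so $(\In_\lambda,\Out_\lambda)$ is present. Hence $\kappa_1$ and $\kappa_2$ are true, and so is $\kappa$. Since $s\in Y$, the pair $(\In_{\kappa_0},\Out_{\kappa_0})$ is present, and $\kappa_0$ is true. So every context-free language reduces to $\MSM(\phi_\varepsilon)$.

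\medskip\noindent\textbf{Membership.}
Let $(\mA,X,s)$ be an input, with $s=(d,a,b,c)$. Let $X'$ consist of the assignments of $X$ that satisfy $u=x\vee\varepsilon$. Let $H$ be the directed graph whose edges are the values of $ux$ in the assignments of $X$ that satisfy $\varepsilon$.

Call $(e,p,r,q)\in X'$ \emph{supported} if $(p,q,q,q)$ and $(q,q,q,q)$ are in $X'$. A \emph{parse} of a pair $(p,q)$ is a finite tree of one of two forms. It may be a single supported $(e,p,r,q)$ with $r\in\{p,q\}$ and $(r,r,r,r)\in X'$. Or it may consist of a supported $(e,p,r,q)$ together with parses of $(p,r)$ and $(r,q)$. Consider the conditions
\begin{enumerate}[(1)]
\item $d=a$;
\item $s$ satisfies $\varepsilon$, and a cycle of $H$ is reachable from $a$;
\item $s$ is supported, and $(a,b)$ and $(b,c)$ have parses.
\end{enumerate}
Conditions (1) and (2) say that $s$ is in the maximal subteam for the third and the second disjunct, respectively. If (3) holds, take $s$, the assignments in the two parses, and all assignments that the definitions above require for them. These form a subteam of $X'$ that satisfies $\psi$. So each condition implies $s\in\nu(X,\phi_\varepsilon)$.

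Now suppose that $s\in\nu(X,\phi_\varepsilon)$ and that (1) and (2) fail. Then $s$ lies in some $Y\sub X'$ that satisfies $\psi$. As $d\neq a$, the assignment $s$ satisfies $\varepsilon$. So the part $H_a$ of $H$ that is reachable from $a$ is acyclic. By the third atom of $\psi$, every member of $Y$ is supported, and $(p,q,q,q)\in Y$ for every pair $(p,q)$ that is present in $Y$. In particular, every present pair with $p\ne q$ is an edge of $H$.

For a present pair $(p,q)$ with $p$ in $H_a$, let $\delta(p,q)$ be the length of a longest path from $p$ to $q$. We show by induction on $\delta$ that $(p,q)$ has a parse with at most $\max\{1,\delta(p,q)\}$ leaves. Take $(e,p,r,q)\in Y$, so that $(p,r)$ and $(r,q)$ are present. If $r\in\{p,q\}$, then $(r,r)$ is present, and this assignment alone is a parse. Otherwise both pairs are edges of $H_a$. Then $\delta(p,r)$ and $\delta(r,q)$ are positive and their sum is at most $\delta(p,q)$, so the induction hypothesis applies. The pairs $(a,b)$ and $(b,c)$ are present, and $b$ is in $H_a$. Hence (3) holds with parses of size linear in the size of $\mA$.

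An alternating logarithmic-space machine now guesses one of the three conditions. It checks (1) and (2) nondeterministically. For (3) it guesses the parses from the top down, branching universally at each inner node. It accepts only positive instances, and on each of them it has an accepting computation tree of polynomial size. Theorem \ref{thm:ruzzo} completes the proof.
\end{proof}

\subsection{Consistent Query Answering}\label{sect:cqa}

An inclusion dependency $R[\tuple i]\sub R'[\tuple j]$ requires the projection of $R$ to the positions $\tuple i$ to be contained in the projection of $R'$ to the positions $\tuple j$. Under a finite set $\Sigma$ of such dependencies, every database has a unique \emph{subset repair}, namely its largest subset that satisfies $\Sigma$ \cite{ChomickiM05}. \emph{Consistent query answering} for a fixed query asks, given a database and a tuple, whether the tuple is an answer to the query in the repair. The case of unary dependencies on a single relation was classified in \cite{HH}.

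\begin{cor}
Let $\Sigma$ be a finite set of inclusion dependencies over any schema. Then consistent query answering under $\Sigma$ is
\begin{enumerate}[(a)]
\item first-order definable for all conjunctive queries, or
\item in $\NL$ for all conjunctive queries and $\NL$-complete for some atomic query, or
\item in $\PTIME$ for all conjunctive queries and $\PTIME$-complete for some atomic query.
\end{enumerate}
A case that holds can be computed from $\Sigma$.
\end{cor}

\begin{proof}
Take a port for each dependency, and a tile type for each relation and each equality pattern of its arguments. For each dependency, a row of $R$ requests its projection to $\tuple i$, and a row of $R'$ offers its projection to $\tuple j$. Databases are then the same as finite sets of tiles, and the repair of $X$ is $\nu(X)$. The upper bounds of Theorem \ref{thm:tiles} are preserved under conjunction and existential quantification. The tile $t$ in Lemma \ref{lem:hard} has a fixed type, so the lower bounds hold for a fixed atomic query.
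\end{proof}

\section{Complexity of Model Checking}

The model checking problem $\MC(\phi)$ asks, given $\mA$ and $X$, whether $\mA\models_X\phi$. For the conjunctions of Theorem \ref{thm:main} it is first-order definable. Hannula and Hella showed that one further disjunct is enough to simulate maximal subteam membership, and their argument carries our results over.

\begin{cor}
Let $v$ and $w$ be distinct new variables. If $\phi$ is as in Theorem \ref{thm:main} or Theorem \ref{thm:dnf}, then $\MC(\phi\vee v=w)$ is first-order definable, $\NL$-complete or $\PTIME$-complete, according as $\MSM(\phi)$ is. The problem $\MC(\phi_\varepsilon\vee v=w)$ is $\LOGCFL$-complete.
\end{cor}

\begin{proof}
By \eqref{eq:or}, a team $X$ satisfies $\phi\vee v=w$ iff every $s\in X$ with $s(v)\ne s(w)$ lies in $\nu(X,\phi)$. This gives the upper bounds, using Theorem \ref{thm:ruzzo} for $\LOGCFL$. For hardness, take an instance $(\mA,X,s)$ of $\MSM(\phi)$. We may assume that $\mA$ has at least two elements. Give $v$ and $w$ different values in $s$, and equal values in all other assignments.
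\end{proof}

\section{Conclusion}

We have shown that maximal subteam membership has only three possible complexities for conjunctions of inclusion atoms of any arity, even in the presence of quantifier-free first-order conjuncts. The same is true for negation-free formulae in disjunctive normal form. Just outside these classes a fourth complexity, $\LOGCFL$, appears. The restriction to relational vocabularies also matters. With a function symbol, $x\sub y\wedge x=f(y)$ expresses the problem for teams with key $y$, which is $\LOGSPACE$-complete \cite{HH}.

We have not classified all quantifier-free formulae, and we do not know whether these four complexities are the only ones that occur over relational vocabularies. Our classification algorithm is also very inefficient. It remains open how hard the classification problem is, and whether the graph criterion of \cite{HH} has a simple analogue for overlapping tuples.

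\end{document}
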